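# A short proof of the Bonsante–Seppi theorem through the anticanonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonsante and Seppi identify the Lagrangian surfaces arising from equivariant surfaces in the unit timelike tangent bundle of Anti-de Sitter space with one Hamiltonian orbit. We give a short proof, based on the fact that this bundle is the anticanonical circle bundle of $\mathbb H^2\times\overline{\mathbb H^2}$. The original proof tacitly works inside one Lagrangian isotopy class. We make this restriction explicit and show that the unrestricted statement is false.

## 1. Statement and earlier work

Let $S$ be a closed oriented surface of genus at least 2. Put $\Gamma=\pi_1S$, $\mathbb H=\mathbb H^2$ and $G=\mathrm{PSL}_2\mathbb R$. Let $\rho=(\rho_l,\rho_r):\Gamma\to G\times G$ be a pair of Fuchsian representations compatible with the orientation. Set
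$$X=\mathbb H\times\mathbb H,\qquad N=X/\rho(\Gamma),\qquad M=X/(\rho_l(\Gamma)\times\rho_r(\Gamma))\cong S\times S .$$
All three carry the symplectic form $\Omega=dA_l-dA_r$, the difference of the two area forms. We identify $S$ with $\mathbb H/\rho_r(\Gamma)$ and write $p:M\to S$ for the second projection.

Anti-de Sitter space is $G$ with $\frac18$ of its Killing form. Its timelike geodesics are the sets $L_{x,y}=\{g: gy=x\}$. Let $T$ be the bundle of future unit timelike vectors of the universal cover $\widetilde G$, and let $\pi:T\to X$ send a vector to its geodesic.

The boundary $\mathbb{RP}^1\times\mathbb{RP}^1$ of $G$ contains the graph $C$ of the homeomorphism conjugating $\rho_l$ and $\rho_r$. The *standard lift* $\tilde\rho(\tau)$ is the lift of $\rho(\tau)$ to an isometry of $\widetilde G$ that preserves each component of the preimage of $C$.

Call a map to $T$ *horizontal* if it is orthogonal to the geodesic flow for the Sasaki metric. For a horizontal $\tilde\rho$-equivariant embedding $\sigma:\widetilde S\to T$, let $\Lambda_\sigma\subset M$ be the projected image of $\pi\circ\sigma$. Let $\mathcal I$ be the set of all such $\Lambda_\sigma$.

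Let $\Lambda_{\rm ML}\subset M$ be the minimal Lagrangian surface isotopic to the diagonal. By Labourie [La] and Schoen [Sc], it is the projected image of
$$F_0(y)=(\varphi(y),y),$$
where $\varphi$ is an orientation- and area-preserving diffeomorphism of $\mathbb H$ with $\varphi\rho_r=\rho_l\varphi$. Let $\mathcal L$ be the set of surfaces joined to $\Lambda_{\rm ML}$ by a smooth path of Lagrangian embeddings in $M$.

**Theorem 1 (Bonsante–Seppi).**

(a) *Every surface in $\mathrm{Ham}(M,\Omega)\cdot\Lambda_{\rm ML}$ belongs to $\mathcal I$.*

(b) *Every surface in $\mathcal I\cap\mathcal L$ belongs to $\mathrm{Ham}(M,\Omega)\cdot\Lambda_{\rm ML}$.*

*Thus $\mathcal I\cap\mathcal L=\mathrm{Ham}(M,\Omega)\cdot\Lambda_{\rm ML}$.*

### Relation to the printed statement

Theorem 1.2 of [BS] is printed without "$\cap\,\mathcal L$". Its proof treats $\Lambda_\sigma$ as embedded and computes the flux of a path of Lagrangian embeddings from $\Lambda_\sigma$ to $\Lambda_{\rm ML}$. The existence of that path is not shown, and it is exactly the condition $\Lambda_\sigma\in\mathcal L$. So Theorem 1 is all that the original argument establishes.

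I do not prove the unrestricted equality, because it is false for every $\rho$ (Proposition 3). The condition $\Lambda_\sigma\in\mathcal L$ is necessary for the conclusion, so Theorem 1 covers every case in which the printed statement is true. I do not decide whether embeddedness of $\Lambda_\sigma$ already implies this condition. A positive answer would prove the nearby Lagrangian conjecture for $T^*S$ (Proposition 4).

### Earlier proofs, and what is new

The only earlier proof of Theorem 1 that I know is the original one. Seppi [Se] reproved (b) for Gauss maps of negatively curved spacelike surfaces, using a difference of Levi-Civita forms and the flux homomorphism. El Emam and Seppi [ES] proved an analogue for hyperbolic space, using flat bundles and flux. For the local theory see [Bar] and [VW].

The new point is to derive all the Anti-de Sitter input from one identification of circle bundles.

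| Task | In [BS] | Here |
|---|---|---|
| Connection and curvature | A theorem on the Sasaki metric, two foliations, three bracket computations | The curvature of $T\mathbb H$ |
| $\Lambda_{\rm ML}\in\mathcal I$ | Existence of maximal surfaces, their Gauss maps, Mess's boundary theorem | A one-line derivative and a winding number |
| Hamiltonian orbit | Holonomy, the flux homomorphism, three results of Solomon [So] | Cartan's formula |

Two ingredients are classical. The relation between mean curvature and the canonical bundle is due to Dazord [Da] and Oh [Oh], among others; see also [Wa]. The correction of a path by closed 1-forms goes back to Banyaga [Ban]. I prove what I use of both. The connection in Step 1 is a bundle version of Seppi's difference of Levi-Civita forms.

Section 2 is the whole proof. Section 3 concerns only the scope of the statement.

## 2. Proof of Theorem 1

### Step 1. The unit timelike bundle is the anticanonical circle bundle

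For $y\in\mathbb H$, let $r_y\in\mathfrak{sl}_2\mathbb R$ generate the counterclockwise rotation about $y$ with angular speed 2. These are the future unit timelike vectors at the identity. Left translation therefore identifies the future unit timelike bundle of $G$ with $E=G\times\mathbb H$, and $T$ with its universal cover $\widetilde G\times\mathbb H$. The geodesic flow is $(g\exp tr_y,\,y)$, and $\pi(g,y)=(gy,y)$. By the definition of the Sasaki metric, the orthogonal complement of the flow is the kernel of the isometry-invariant form
$$\alpha=-2\langle r_y,\,g^{-1}dg\rangle .$$

Let $j$ be the complex structure of $\mathbb H$. Then $J=(j,-j)$ makes $X$ Kähler with Kähler form $\Omega$. Its anticanonical bundle is
$$D=\Lambda^2_{\mathbb C}TX,\qquad D_{(x,y)}=T_x\mathbb H\otimes\overline{T_y\mathbb H}=\mathrm{Hom}_{\mathbb C}(T_y\mathbb H,T_x\mathbb H).$$
A unit vector of $D_{(x,y)}$ is the differential of a unique $g\in G$ with $gy=x$. So $(g,y)\mapsto dg_y$ identifies $E$ with the unit circle bundle of $D$, equivariantly for $G\times G$.

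*The Levi-Civita connection form of $D$ is $i\alpha$.* By invariance it suffices to check this at $(1,y)$, on three kinds of curves whose velocities span the tangent space.

- Along $(1,y(t))$, the map $dg$ is the identity, which is parallel. Here $\alpha=0$.
- Along $(\exp t\xi,y)$ with $\xi\perp r_y$, the isometry $g$ translates along a geodesic through $y$. So $dg_y$ is parallel transport, which is parallel. Here $\alpha=0$.
- Along $(\exp tr_y,y)$ we have $dg_y=e^{2it}$. Here $\alpha=2$.

The line bundle $T\mathbb H$ has curvature $i\,dA$, so $D$ has curvature $i\Omega$. Hence
$$d\alpha=\pi^*\Omega. \tag{1}$$

### Step 2. The map $F_0$ has a horizontal equivariant lift

Let $v_1,v_2$ be a local oriented orthonormal frame of the Lagrangian surface $F_0(\mathbb H)$. It is a unitary frame of $TX$. So $s=v_1\wedge v_2$ is a unit section of $D$ along $F_0$, independent of the frame.

The second fundamental form gives a totally symmetric tensor $\langle \mathrm{II}(U,V),JW\rangle$, as one sees by differentiating $\langle V,JW\rangle=0$. Minimality then gives
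$$\nabla_Ws=i\sum_k\langle \mathrm{II}(W,v_k),Jv_k\rangle\,s=i\sum_k\langle \mathrm{II}(v_k,v_k),JW\rangle\,s=0 .$$
By Step 1, $s:\mathbb H\to E$ is horizontal. It is $\rho$-equivariant by construction. Lift it to $\tilde s:\mathbb H\to T$. We check that $\tilde s$ is equivariant for the *standard* lift.

Fix $\tau\ne1$ and write $\rho(\tau)=\kappa_1$, where $\kappa_t=(\exp tA,\exp tB)$ and $A,B$ are hyperbolic Killing fields of $\mathbb H$. Let $\tilde\kappa_t$ be the lifted flow on $\widetilde G$. The flow $\kappa_t$ fixes a point of $C$, namely the pair of attracting fixed points. So $\tilde\kappa_t$ fixes all preimages of this point, and therefore
$$\tilde\rho(\tau)=\tilde\kappa_1. \tag{2}$$

The fields $A$ and $B$ never vanish. Normalizing $(A,0)\wedge(0,B)$ gives a $\kappa_t$-invariant section $\nu:X\to E$. By continuity in $t$, its lifts to $T$ are $\tilde\kappa_t$-invariant. Hence $\tilde s\circ\tau=\tilde\rho(\tau)\circ\tilde s$ exactly when the phase $s/\nu$ has winding number zero on the annulus $\mathbb H/\langle\exp B\rangle$.

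Write $d\varphi(B)=aA$ and $d\varphi(jB)=bA$, with $a,b$ complex functions on this annulus. Then $s$ is a positive multiple of
$$(aA,B)\wedge(bA,jB)=-a\,(i+b/a)\;(A,0)\wedge(0,B).$$
Since $\varphi$ preserves orientation, $\mathrm{Im}(b/a)>0$. So the factor $i+b/a$ does not wind.

Identify $\mathbb H/\langle\exp A\rangle$ conformally with a round annulus in $\mathbb C$, so that $A(w)=2\pi iw$. The map $\varphi$ sends a closed orbit of $B$ to a regular simple closed curve $w(t)$ surrounding $0$. Along it $a=w'/(2\pi iw)$. By Hopf's theorem of turning tangents, $w'$ and $w$ have the same winding number. So $a$ does not wind either, and $\tilde s$ is $\tilde\rho$-equivariant.

### Step 3. Having a horizontal equivariant lift means being exact

The geodesic flow makes $T/\tilde\rho(\Gamma)\to N$ a principal $\mathbb R$-bundle. It has a section, by a partition of unity. So we may write
$$T=X\times\mathbb R,\qquad \alpha=dz+\lambda,$$
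with $\Gamma$ acting only on $X$. Here $\lambda$ is a $\rho(\Gamma)$-invariant 1-form on $X$, and $d\lambda=\Omega$ by (1). (In [BS] the base of this bundle is written as $M$. It must be $N$, since $\Omega$ is not exact on the closed manifold $M$.)

Call a smooth map $f:S\to M$ *admissible* if $f^*\Omega=0$ and $f$ is induced by a $\rho$-equivariant map $F:\mathbb H\to X$. This $F$ is unique because $\Gamma$ has trivial centre. The closed form $F^*\lambda$ descends to $S$, and we put
$$c(f)=[F^*\lambda]\in H^1(S;\mathbb R).$$
We need four facts about admissible maps.

**(i)** *$F$ has a horizontal equivariant lift if and only if $c(f)=0$.* The equivariant lifts are the maps $\sigma=(F,u)$ with $u\in C^\infty(S)$, and $\sigma^*\alpha=du+F^*\lambda$. By (1), every horizontal equivariant $\sigma$ comes from an admissible map. If $f$ is an embedding, so are $F$ and $\sigma$.

**(ii)** *$p\circ f$ is homotopic to the identity.* Join the second component of $F$ to the identity of $\mathbb H$ along geodesics.

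**(iii)** *If $f$ has the same image as an admissible embedding $f_1$, then $c(f)=c(f_1)$.* Indeed $f=f_1\circ k$, and $k$ is homotopic to the identity by (ii). So $F=F_1\circ\tilde k$, where $\tilde k$ is the lift of $k$ commuting with $\Gamma$.

**(iv)** *In a smooth family with $f_t^*\Omega=0$, if one member is admissible then all are, and*
$$\frac{d}{dt}c(f_t)=[\mu_t],\qquad \mu_t=\Omega(\partial_tf_t,\,df_t(\cdot)).$$
The first claim is homotopy lifting. The second is Cartan's formula, $\partial_tF_t^*\lambda=\mu_t+d(\lambda(\partial_tF_t))$.

Let $f_0:S\to\Lambda_{\rm ML}$ be induced by $F_0$. Step 2 and (i) give $c(f_0)=0$.

### Step 4. The two inclusions

*Proof of (a).* Let $\Phi_t$ be the flow of a Hamiltonian $K_t$, and put $f_t=\Phi_t\circ f_0$. Then $\mu_t=d(K_t\circ f_t)$, so $c(f_1)=0$ by (iv). By (i), $\Phi_1(\Lambda_{\rm ML})\in\mathcal I$.

*Proof of (b).* Let $f_t$ be a smooth path of Lagrangian embeddings from $\Lambda_{\rm ML}$ to $\Lambda_\sigma$. After reparametrizing $S$, it starts at $f_0$. By (i) and (iii), $c(f_1)=0$.

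We first arrange that $c(f_t)=0$ for all $t$. Let $\beta_t$ be the harmonic 1-form on $S$ in the class $c(f_t)$. For fixed $t$, let $r\mapsto\psi_t^r$ be the flow of the symplectic vector field $Y_t$ defined by $\Omega(Y_t,\cdot)=-p^*\beta_t$. By (iv) and (ii),
$$\frac{d}{dr}\,c(\psi_t^r\circ f_t)=-[\beta_t]=-c(f_t).$$
So $c(\psi^1_t\circ f_t)=0$. Replace $f_t$ by $\psi^1_t\circ f_t$. The endpoints do not change, because $\beta_0=\beta_1=0$.

Now (iv) gives $\mu_t=dh_t$. We normalize $h_t$ to vanish at a base point, so that it is smooth in $t$. The map $(t,q)\mapsto(t,f_t(q))$ embeds $[0,1]\times S$ in $[0,1]\times M$. Hence there is a smooth family $K_t:M\to\mathbb R$ with $K_t\circ f_t=h_t$. Its Hamiltonian vector field $Z_t$ satisfies
$$\Omega(Z_t-\partial_tf_t,\,df_t(\cdot))=dh_t-\mu_t=0 .$$
As $f_t$ is Lagrangian, $Z_t\circ f_t-\partial_tf_t=df_t(W_t)$ for a vector field $W_t$ on $S$. Let $k_t$ and $\Phi_t$ be the flows of $W_t$ and $Z_t$. Then $f_t\circ k_t$ and $\Phi_t\circ f_0$ solve the same initial value problem. Hence $\Phi_1(\Lambda_{\rm ML})=f_1(S)=\Lambda_\sigma$. ∎

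## 3. The role of the isotopy class

For graphs, membership in $\mathcal L$ is automatic.

**Corollary 2.** *If $\Lambda_\sigma$ is the graph of a diffeomorphism, then it is Hamiltonian isotopic to $\Lambda_{\rm ML}$.*

*Proof.* Write $\Lambda_\sigma=\{(\psi(q),q)\}$. Since it is Lagrangian, $\psi$ preserves the area forms. Geodesic interpolation between $\pi\circ\sigma$ and $F_0$ shows that $\psi$ is homotopic to the map induced by $\varphi$. Homotopic diffeomorphisms of closed surfaces are smoothly isotopic, and Moser's theorem makes the isotopy area-preserving. Taking graphs gives $\Lambda_\sigma\in\mathcal L$. ∎

In general, it is not.

**Proposition 3.** *For every $\rho$, some member of $\mathcal I$ is not an embedded copy of $S$, and so is not in $\mathrm{Ham}(M,\Omega)\cdot\Lambda_{\rm ML}$.*

*Proof.* By (1), $\alpha$ is a contact form on $P=T/\tilde\rho(\Gamma)=N\times\mathbb R$. The map $\tilde s$ descends to a Legendrian embedding $\ell:S\to P$. Choose $q\neq q'$ in $S$, and a point $n\ne\ell(q)$ on the $\mathbb R$-fibre through $\ell(q)$.

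On any contact manifold, compactly supported contact vector fields span every tangent space. The group generated by their flows therefore has open orbits, so it is transitive if the manifold is connected. Apply this to $P\setminus\{\ell(q)\}$. We obtain a contact isotopy of $P$ that fixes $\ell(q)$ and moves $\ell(q')$ to $n$.

Its lift to $T$ carries $\tilde s$ to a horizontal $\tilde\rho$-equivariant embedding $\sigma$. The induced map $f:S\to M$ is an immersion, since $\ker\alpha$ is transverse to the fibres of $\pi$. It also satisfies $f(q)=f(q')$.

If $f(S)$ were an embedded copy of $S$, then $f:S\to f(S)$ would be a covering. Since $\chi(S)\ne0$, it would have one sheet, which is a contradiction. ∎

One might hope to assume only that $\Lambda_\sigma$ is embedded. The *nearby Lagrangian conjecture* for $T^*S$ says that every closed connected embedded exact Lagrangian $L\subset T^*S$ is Hamiltonian isotopic to the zero section. Among closed surfaces it has been proved for the sphere, the projective plane, the torus and recently the Klein bottle; see [GWY] and its references. I know of no proof in genus at least 2.

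**Proposition 4.** *Let $\rho_l=\rho_r$. If every member of $\mathcal I$ that is an embedded surface lies in $\mathrm{Ham}(M,\Omega)\cdot\Lambda_{\rm ML}$, then the nearby Lagrangian conjecture holds for $T^*S$.*

*Proof.* Here $\Lambda_{\rm ML}$ is the diagonal, and by (2) the standard lift acts on $\widetilde G$ by conjugation. It preserves the spacelike plane of lifted half-turns
$$Q=\{\exp(\tfrac\pi2r_m):m\in\mathbb H\}\cong\mathbb H .$$
Exactly one half-turn takes $y$ to $x$, the one about their midpoint. So $T|_Q$ is a smooth equivariant section of $\pi$, which we use in Step 3.

The map $v\mapsto-2\langle v,\cdot\rangle|_{TQ}$ is a diffeomorphism $T|_Q\to T^*Q$ that identifies $\alpha$ with the Liouville form. Thus $(N,\lambda)\cong(T^*S,\lambda_{\rm can})$. The geodesics $L_{m,m}$ are normal to the plane of half-turns, so the diagonal becomes the zero section.

Let $L$ be as in the conjecture. By [AK], the projection $L\to S$ is a homotopy equivalence, so it is homotopic to a diffeomorphism. Hence $L$ has a parametrization homotopic to the zero section.

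The covering $N\to M$ is injective on the zero section, hence on a neighbourhood of it. For small $\varepsilon>0$, the fibrewise rescaling $\varepsilon L$ lies in this neighbourhood. It therefore projects to an admissible embedding $f$ with $c(f)=0$.

By (i) and the hypothesis, $f(S)=\Phi_1(\Lambda_{\rm ML})$ for a Hamiltonian isotopy $\Phi_t$. By (iv), the path $\Phi_t\circ f_0$ lifts to a path of exact Lagrangian embeddings in $N$. It starts at the zero section, and it ends at $\varepsilon L$ by the proof of (iii). Rescaling continues it to $L$. The last paragraph of Step 4, with $K_t$ compactly supported, turns this path into a Hamiltonian isotopy. ∎
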